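\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\disc}{disc}

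\begin{document}

\title{The spinor genera of the relative integral trace.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K/F$ be an extension of number fields of degree $n\ge 3$. We show that the proper spinor genera in the genus of the integral trace form of $K/F$ are counted by an explicit quotient of the narrow class group of $F$, and for every $F$ and $n$ we find all the quotients that occur. In particular, Mantilla-Soler's theorem that there is only one spinor genus when $F=\Q$ holds over $F$ if and only if the narrow class number of $F$ is odd.
\end{abstract}

\section*{Introduction}

Let $K/F$ be an extension of number fields of degree $n$. Its \emph{integral trace form} is the $O_F$-lattice $O_K$ with the quadratic form $x\mapsto\tr_{K/F}(x^2)$. We write $g^+(K/F)$ for the number of proper spinor genera in its genus. If $n\ge3$ and $K$ is not totally real, this is also the number of proper classes in the genus, so it measures how far local information is from determining the form.

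Mantilla-Soler \cite{M1} proved that $g^+(K/\Q)=1$ for $n\ge3$, and applied this to the classification of integral traces in \cite{M2}. For later classification results see \cite{BM} and \cite{Zh}. All of these concern the base field $\Q$, and we know of no earlier determination of $g^+(K/F)$ over other fields. At wild primes the proof in \cite{M1} rests on upper bounds for the discriminant and on a table of $36$ quartic extensions of $\Q_2$. Neither has a counterpart that is uniform in $F$, and the statement itself turns out to be false in general (Example \ref{ex5}). Here we compute $g^+(K/F)$ with no hypothesis on $F$ or on the ramification.

Let $C_F$ be the narrow class group of $F$ modulo squares. Every place of $F$ has a class in $C_F$. Call a prime $\pp$ of $F$ \emph{mixed} in $K$ if the completion of $O_K$ at $\pp$ is preserved by the reflections in two vectors $x,y$ such that $\tr(x^2)/\tr(y^2)$ has odd valuation. Call a real place mixed if it does not split completely in $K$. Our main result is:

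\begin{teo}[cf.\ Theorem \ref{main}]
Suppose that $n\ge3$, and let $D_{K/F}\subseteq C_F$ be generated by the classes of the mixed places. Then
\[g^+(K/F)=[C_F:D_{K/F}].\]
\end{teo}

For odd primes and for tame dyadic primes, Propositions \ref{odd} and \ref{tame} decide from the ramification data whether a prime is mixed. For wild dyadic primes these data are not sufficient, and one has a finite congruence test instead (Remark \ref{test}).

The second result lists the values of this index. The answer does not depend on the degree, with the exception of one residue class modulo $8$.

\begin{teo}[cf.\ Theorem \ref{range}]
Fix $F$ and $n\ge3$. If $n\equiv6\pmod 8$, let $E_n\subseteq C_F$ be generated by the primes $\pp$ with $\ord_\pp(2)=1$. Otherwise let $E_n$ be trivial. The values of $g^+(K/F)$ on the extensions of degree $n$ are exactly the divisors of $[C_F:E_n]$, and each is taken infinitely often.
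\end{teo}

\begin{teo}[cf.\ Corollary \ref{iff}]
One has $g^+(K/F)=1$ for all $K/F$ of degree at least $3$ if and only if $F$ has odd narrow class number.
\end{teo}

The second theorem uses Kai's version for number fields \cite{Kai} of the theorem of Green, Tao and Ziegler. The other two use only classical results. For $F=\Q$ we obtain a proof of the theorem of \cite{M1} that needs no tables.

\section{Notation and basic facts}

\subsection{Notation}

We follow \cite{OM} for lattices and \cite{Se} for local fields.

\begin{itemize}
\item $k$ is a finite extension of $\Q_p$, with ring of integers $\oo$, maximal ideal $\pp=\pi\oo$ and valuation $\ord$. We put $e=\ord 2$, $U=\oo^*$ and $U^{(j)}=1+\pp^j$.

\item A lattice $M$ over $\oo$ has a non-degenerate symmetric bilinear form $B$, and $Q(x)=B(x,x)$. Its dual is $M^\#$. Its \emph{exponents} are the integers $a$ for which it has a non-zero $\pp^a$-modular Jordan component.

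\item $\theta$ is the spinor norm, and $\theta(M)\supseteq k^{*2}$ is the group of spinor norms of the rotations of $M$. This group does not change if we scale $Q$ or replace $M$ by $M^\#$. It contains $\theta(M')$ for every orthogonal summand $M'$ of $M$.

\item $A=\prod L_i$ is an \'etale $k$-algebra of degree $n$. The field $L_i$ has ramification index $e_i$, residue degree $f_i$ and different exponent $d_i$ over $k$. The maximal order $O_A$ is a lattice for $B(x,y)=\tr(xy)$. It is the orthogonal sum of the $O_{L_i}$, and its dual is the inverse different $\DD^{-1}$. If $s(x)$ is the second elementary symmetric function of the conjugates of $x$, then
\begin{equation}\label{newton}
Q(x)=\tr(x)^2-2s(x).
\end{equation}

\item We write $C_F$ additively, and view it as the quotient of the id\`ele group $J_F$ by $F^*$, the squares and the units at the finite places. The image of $\alpha\in F_v^*$ is $[\alpha]_v$. The class $[v]$ of a place is the image of a uniformizer if $v$ is finite, and of $-1$ if $v$ is infinite. We have
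\begin{equation}\label{recip}
\sum_v[\alpha]_v=0\qquad(\alpha\in F^*).
\end{equation}
\end{itemize}

\subsection{Roots and spinor genera}

\begin{definition}
A \emph{root} of $M$ is a non-zero $x\in M$ with $2B(x,M)\subseteq Q(x)\oo$. The lattice is \emph{pure} of parity $\epsilon$ if $\ord Q(x)\equiv\epsilon\pmod2$ for all its roots. It is \emph{mixed} if it has roots of both parities. The algebra $A$ is called pure or mixed when $O_A$ is.
\end{definition}

The roots are the vectors of $M$ whose reflections preserve $M$. Hence $Q(x)Q(y)\in\theta(M)$ for any roots $x,y$, and a prime $\pp$ of $F$ is mixed in $K$ exactly when $K\otimes F_\pp$ is mixed. The following facts are immediate from the definition.
\begin{itemize}
\item[(R1)] If $B(M,M)\subseteq\pp^a$, every $x\in M$ with $\ord Q(x)\le e+a$ is a root. In particular, roots exist.
\item[(R2)] Every root is a multiple of a primitive root. If all exponents of $M$ are at most $b$, a primitive root $x$ has $\ord Q(x)\le e+b$.
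\end{itemize}

\begin{lemma}\label{jordan}
Write $d_i=ae_i+r$ with $0\le r<e_i$. Then $O_{L_i}$ is the orthogonal sum of a $\pp^a$-modular lattice of rank $f_i(e_i-r)$ and a $\pp^{a+1}$-modular lattice of rank $f_ir$.
\end{lemma}

\begin{proof}
We have $\pp^{a+1}O_{L_i}^\#\subseteq O_{L_i}\subseteq\pp^aO_{L_i}^\#$, so the only possible exponents are $a$ and $a+1$. The ranks follow because the discriminant has valuation $f_id_i$.
\end{proof}

For a finite place $v$ of $F$ let $\theta_v=\theta(O_{K\otimes F_v})$. For a real place at which the trace form is definite let $\theta_v=F_v^{*2}$. At the other infinite places let $\theta_v=F_v^*$.

\begin{theorem}[Eichler, Kneser]\label{kneser}
If $n\ge3$, then $g^+(K/F)$ is the index in $J_F$ of $F^*\cdot(J_F\cap\prod_v\theta_v)$. If moreover $K$ is not totally real, each proper spinor genus in the genus of $O_K$ is a single proper class.
\end{theorem}

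\begin{proof}
The first claim is \cite[102:7]{OM}, rewritten by weak approximation at the real places. The second is \cite[104:5]{OM}.
\end{proof}

\subsection{Plan of the proof}

As in \cite{M1}, the first goal is to show that $\theta(O_A)$ contains $U$. We use Lemma \ref{jordan} in place of the size of the discriminant: however wild a factor of $A$ may be, its exponents differ by at most one. At dyadic primes we then find, inside $O_A$, norm forms of ramified quadratic extensions, and we compare their conductors. It follows that $\theta(O_A)$ is $Uk^{*2}$ or $k^*$. An argument with Wall's form shows that the roots decide between these two groups, and Theorem \ref{kneser} gives the formula.

\section{The proof}

\subsection{Units are spinor norms}

\subsubsection{Lattices with two consecutive exponents}

\begin{lemma}\label{binary}
Let $c\in k^*$, and let $x,y\in M$ be such that $Q(x)$, $Q(y)$, $2B(x,M)$ and $2B(y,M)$ lie in $c\oo$.
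\begin{enumerate}
\item[(a)] If $4(B(x,y)^2-Q(x)Q(y))\in c^2U$, then $\theta(M)\supseteq U$.
\item[(b)] Suppose that $Q(\xi x+\eta y)=c(\xi^2+t\xi\eta+\varpi\eta^2)$ with $t\in\pp$ and $\ord\varpi=1$. Then $\theta(M)$ contains a subgroup of index $2$ in $U$ with conductor exponent $\min(2\ord t,\,2e+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vector of $\oo x+\oo y$ at which $Q/c$ is a unit is a root. In (a) the binary form $Q/c$ is non-degenerate modulo $\pp$, so by Hensel's lemma it represents all units. In (b) it is the norm form of the ring of integers of a ramified quadratic extension of discriminant $t^2-4\varpi$. The norms of the units of this extension form the required subgroup, by local class field theory.
\end{proof}

\begin{proposition}\label{key}
Let $p=2$ and $B(M,M)=\oo$. Let $u$ be the least value of $\ord Q$ on $M$, and let $r$ be the rank of the form $\bar B$ induced by $B$ on $\bar M=M/\pp M$. Suppose either that $r\ge3$, or that $r=2$ and there is $z\in M$ with $B(z,M)\subseteq\pp$ and $\ord Q(z)\le u+1$. Then $\theta(M)\supseteq U$.
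\end{proposition}

\begin{proof}
For $j\le e$ the set $M_j=\{y\in M:\ord Q(y)\ge j\}$ is a sublattice. If $B(M_e,M_e)=\oo$, apply Lemma \ref{binary}(a) with $c=2$. So assume that $B(M_e,M_e)\subseteq\pp$. In particular $u<e$.

Let $w$ be the least value of $\ord Q$ on $M$ with $w\not\equiv u\pmod 2$ and $w\le e$. If there is no such value, let $w=e$. Put
\[X=\{x\in M:\ord Q(x)=u\},\qquad Y=\{y\in M:\ord Q(y)=w\}.\]
Fix $x_0\in X$. Suppose that $\ord Q(y)<w$, so that this valuation has the parity of $u$. We have $Q(y+\xi x_0)\equiv Q(y)+\xi^2Q(x_0)\pmod{2\oo}$, and the residue field is perfect. So a suitable $\xi\in\oo$ raises the valuation. Repeating this gives $M=\oo x_0+M_w$. The proper sublattice $M_{u+1}$ contains $M_w$ and $\pp M$. Therefore $M_w$ and $M_{u+1}$ have the same image $H$ in $\bar M$, this image is a hyperplane, and $X$ is the preimage of $\bar M\setminus H$. Since $2B(M_w,M_w)\subseteq\pp^{w+1}$, the set $M_w\setminus Y$ is a sublattice. Hence $Y$ is empty or generates $M_w$.

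We claim that $w\not\equiv u\pmod2$ and that $B(x,y)\in\pp$ for some $(x,y)\in X\times Y$.
\begin{itemize}
\item Suppose that $\bar B(H,H)\ne0$. Then $w<e$, so $w\not\equiv u$ and $Y$ generates $M_w$. Choose $y\in Y$ with $\bar B(\bar y,H)\ne0$. The hyperplane $\bar y^\perp$ is different from $H$, so it contains the image of some $x\in X$.
\item Suppose that $\bar B(H,H)=0$. Then $r\le2$, so the vector $z$ exists. We have $\bar z\in H$, since otherwise $\bar B=0$. Thus $\ord Q(z)=u+1=w$, and we take $y=z$ and any $x\in X$.
\end{itemize}
There is also a pair $(x,y)\in X\times Y$ with $B(x,y)\in U$. Otherwise $\bar B(\bar M,H)=0$, which would give $r\le1$.

For any $(x,y)\in X\times Y$ put $x'=\pi^{(w-u-1)/2}x$ and $c=Q(x')$, so that $\ord c=w-1<e$. Lemma \ref{binary}(b) applies to $x',y$, with
\[\ord t=e-\tfrac12(u+w-1)+\ord B(x,y).\]
The conductor exponent is $2e+1-u-w\le 2e$ if $B(x,y)$ is a unit, and it is strictly larger otherwise. So $\theta(M)$ contains two different subgroups of index $2$ in $U$.
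\end{proof}

The modular case of the next statement is classical \cite[93:20]{OM}. The general case can also be extracted from Beli's formulas for dyadic spinor norms; see \cite{Be} and \cite[\S1]{Be2}.

\begin{corollary}\label{two}
If $M$ has rank at least $3$ and its exponents lie in $\{a,a+1\}$, then $\theta(M)\supseteq U$.
\end{corollary}

\begin{proof}
After scaling, $M=J_0\perp J_1$ with $J_0$ unimodular and $J_1$ $\pp$-modular. If $p$ is odd, diagonalize a component of rank at least $2$ and use Lemma \ref{binary}(a).

Let $p=2$. If a component has rank at least $3$, Proposition \ref{key} applies to it after scaling. There remain the ranks $(2,1)$, $(1,2)$ and $(2,2)$. Let $M'=\pp M^\#=\pp J_0\perp J_1$, and let $u\ge0$ and $u'\ge1$ be the least values of $\ord Q$ on $M$ and $M'$. If $\rk J_0=2$ and $u'\le u+1$, Proposition \ref{key} applies to $M$, with $z\in M'$. If $\rk J_1=2$ and $u'\ge u+1$, it applies to $(M',\pi^{-1}Q)$, with $z\in\pp M$. One of these always happens, because $\rk J_1=1$ forces $u'=1$ and $\rk J_0=1$ forces $u=0$.
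\end{proof}

\subsubsection{The local integral trace}

\begin{theorem}\label{units}
For every $k$ and every \'etale $k$-algebra $A$ of degree at least $3$, we have $\theta(O_A)\supseteq U$.
\end{theorem}

\begin{proof}
If some factor has degree at least $3$, apply Lemma \ref{jordan} and Corollary \ref{two} to that factor. If no factor is wildly ramified, the exponents of $O_A$ lie in $\{0,1\}$ and Corollary \ref{two} applies to $O_A$.

So we may assume that $p=2$, that all factors have degree at most $2$, and that some factor is ramified. Let $L$ be a factor with the largest different exponent $d$, and let $L'$ be another factor. It suffices to treat $M=O_L\perp O_{L'}$. Let $\Pi$ be a uniformizer of $L$, with trace $t$ and norm $\varpi$. Then $d=\min(2\ord t,2e+1)$, and on $O_L$ we have
\[Q(\xi+\eta\Pi)=2\xi^2+2t\xi\eta+(t^2-2\varpi)\eta^2.\]

\begin{itemize}
\item Suppose that $d\ge e+2$. Then $Q(1_L)$ and $Q(\Pi)$ have valuations $e$ and $e+1$. By Lemma \ref{binary}(b) with $c=2$, the group $\theta(M)$ contains a subgroup of index $2$ in $U$ with conductor exponent $d$. That subgroup does not contain $U^{(e)}$, so it is enough to show that $U^{(e)}\subseteq\theta(M)$.

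Let $x=1_{L'}$, so that $Q(x)$ is $1$ or $2$. If $y\in O_L$ and $Q(y)\in Q(x)\pp$, then $x$ and $x+y$ are roots by (R1). Hence $1+Q(y)/Q(x)\in\theta(M)$. Taking for $y$ the multiples of $1_L$ and of $\Pi$, we see that $\theta(M)$ meets every class of $U^{(j)}/U^{(j+1)}$ for every $j\ge e$. Since $U^{(2e+1)}\subseteq k^{*2}$, it contains $U^{(e)}$.

\item Suppose that $d\le e+1$. Then $d=2a$ is even, $O_L$ is $\pp^a$-modular, and $O_{L'}$ is $\pp^{a'}$-modular for some $a'\le a$. If $a'=a$, use Corollary \ref{two}.

If $a'<a$, consider $M^\#=\pp^{-a}O_L\perp\pp^{-a'}O_{L'}$. The trace maps each summand onto $\oo$. By (\ref{newton}) we have $\ord Q\ge\min(0,e-2a)\ge-1$ on $M^\#$. Choose $z\in\pp^{-a'}O_{L'}$ of trace $1$. Since $e-2a'\ge1$, the value $Q(z)=1-2s(z)$ is a unit. So Proposition \ref{key} applies to $(M^\#,\pi^aQ)$, with $r=2$ and this vector $z$.\qedhere
\end{itemize}
\end{proof}

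\subsection{Spinor norms of odd valuation}

Let $\sigma$ be an isometry of a quadratic space $V$, and let $W=(1-\sigma)V$. The \emph{Wall form} of $\sigma$ is the bilinear form on $W$, not symmetric in general, given by
\[\omega((1-\sigma)x,y)=2B(x,y)\qquad(x\in V,\ y\in W).\]
It is non-degenerate, and by \cite{Wa} (see also \cite{Ha}) it satisfies
\[\omega(y,y)=Q(y),\qquad\det\sigma=(-1)^{\dim W},\qquad\theta(\sigma)=\det\omega\bmod k^{*2}.\]
We use it to bound $\theta(M)$ from above. A different criterion for the inclusion below is \cite[Theorem 3]{Be}.

\begin{lemma}\label{wall}
If $M$ is pure, then $\theta(M)\subseteq Uk^{*2}$.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the parity of $M$, and let $\sigma$ be a rotation of $M$. Consider the submodules $N\subseteq M\cap W$ on which $\omega$ is non-degenerate and which satisfy
\begin{equation}\label{star}
2B(M,y)=\omega(N,y)\quad\text{for all }y\in N.
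\end{equation}
We show by induction on the rank that $\ord\det(\omega|_N)\equiv\epsilon\cdot\rk N\pmod2$. The lemma is the case $N=(1-\sigma)M$, whose rank is even.

Let $\omega(N,N)=\pp^j$. Suppose first that $\ord\omega(y,y)=j$ for some $y\in N$. Then $y$ is a root by (\ref{star}), so $j\equiv\epsilon$, and we put $N_1=\oo y$. If there is no such $y$, then $\pi^{-j}\omega$ is alternating and non-zero modulo $\pp$. In that case we let $N_1$ be spanned by two vectors with $\ord\omega(y_1,y_2)=j$.

In both cases the matrix of $\pi^{-j}\omega$ on $N_1$ is invertible over $\oo$, and $\ord\det(\omega|_{N_1})\equiv\epsilon\cdot\rk N_1$. Hence $N=N_1\oplus N_2$ with $N_2=\{y\in N:\omega(N_1,y)=0\}$, and the matrix of $\omega$ is block triangular. For $y\in N_2$ we have $\omega(N,y)=\omega(N_2,y)$. So $N_2$ satisfies (\ref{star}), and the induction hypothesis applies to it.
\end{proof}

\begin{theorem}\label{main}
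Let $K/F$ be an extension of number fields of degree at least $3$. For a prime $\pp$ of $F$, the group $\theta_\pp$ is $F_\pp^*$ if $\pp$ is mixed, and is the group of elements of even valuation otherwise. Consequently
\[g^+(K/F)=[C_F:D_{K/F}].\]
If $K$ is not totally real, this is the number of proper classes in the genus of $O_K$.
\end{theorem}

\begin{proof}
By Theorem \ref{units}, $\theta_\pp$ contains all elements of even valuation. If $\pp$ is mixed, two roots of different parity give an element of odd valuation. If not, Lemma \ref{wall} shows that there is no such element. At a real place the trace form is definite exactly when the place splits completely. So the quotient of $J_F$ in Theorem \ref{kneser} is $C_F/D_{K/F}$.
\end{proof}

\subsection{The mixed primes}

\paragraph{Odd primes.}

\begin{proposition}\label{odd}
Let $p$ be odd. Then $A$ is pure if and only if the numbers $d_i/e_i$ are integers, all of the same parity. In particular, an algebra without wild ramification is pure if and only if it is unramified.
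\end{proposition}

\begin{proof}
The vectors of an orthogonal basis are roots. Conversely, a primitive root spans an orthogonal summand, because $2$ is a unit. So the values of $\ord Q$ on the primitive roots are exactly the exponents. Now use Lemma \ref{jordan}.
\end{proof}

\paragraph{Dyadic primes.}

\begin{proposition}\label{tame}
Let $p=2$, and suppose that $A$ has no wild ramification. If $e$ is even, $A$ is pure if and only if it is unramified. If $e$ is odd, $A$ is pure if and only if $\sum f_i\le2$ and $n\not\equiv2\pmod4$.
\end{proposition}

\begin{proof}
We begin with the Jordan decomposition, which over $\Q_2$ is due to Erez, Morales and Perlis \cite{EMP}. A factor of $A$ has the form $L_0(\Pi)$, where $L_0/k$ is unramified, $m$ is odd and $\Pi^m$ is a uniformizer of $L_0$. The modules $O_{L_0}\Pi^j$ and $O_{L_0}\Pi^l$ are orthogonal unless $m\mid j+l$. Thus $O_A=J_0\perp J_1$, where $J_0=\prod O_{L_0}$ is unimodular of rank $\sum f_i$, and $J_1$ is a sum of hyperbolic planes scaled by $\pi$.

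Choose $z\in J_0$ of trace $1$. By (\ref{newton}), $z$ is a root with $Q(z)\in U$, and all values of $\ord Q$ smaller than $e$ are even. By (R2), primitive roots have $\ord Q\le e+1$, and the value $e+1$ occurs exactly when $J_1\ne0$. This settles the case of even $e$.

Let $e$ be odd. Then $A$ is mixed exactly when $Q$ takes a value of valuation $e$. Write $J_0=\oo z\oplus N$, where $N$ is the kernel of the trace on $J_0$. Let $x=\xi z+y+y'$ with $y\in N$ and $y'\in J_1$. If $Q(x)\in2\oo$, then $2\ord\xi\ge e+1$ by (\ref{newton}), and so $Q(x)\equiv Q(y)\pmod{2\pp}$. Also $Q(N)\subseteq2\oo$. Hence $A$ is mixed exactly when $Q(N)\not\subseteq2\pp$.

If $\rk J_0\ge3$, then $B(N,N)=\oo$ and $A$ is mixed. If $\rk J_0=1$, then $n$ is odd, $N=0$ and $A$ is pure. If $\rk J_0=2$, then $n$ is even and $N$ is spanned by $1-nz$. The result follows from $Q(1-nz)=-n+n^2Q(z)$.
\end{proof}

\begin{remark}\label{test}
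For any $A$, a non-zero $x\in O_A$ is a root if and only if $2x\DD\subseteq\tr(x^2)O_A$. Suppose that $\pp^bO_A\subseteq\DD$. By (R2), whether a primitive $x$ is a root, and its parity if so, depend only on $x$ modulo $\pp^{e+b+1}O_A$. This gives a finite test at the wild dyadic primes. By Remark \ref{octics}, no criterion in terms of the $e_i,f_i,d_i$ alone exists there.
\end{remark}

\section{Base fields and degrees}

The group $C_\Q$ is trivial, so Theorem \ref{main} contains the theorem of \cite{M1}. Over other fields the index need not be $1$.

\begin{example}\label{ex5}
Let $F=\Q(\sqrt{-5})$, so that $C_F$ has order $2$. Let $K$ be the compositum of $F$ with the cyclic cubic field of conductor $13$. The dyadic prime of $F$ has $e=2$ and is unramified in $K$. So the only mixed place is $13O_F$, which is principal. The genus of $O_K$ therefore has exactly two classes.
\end{example}

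This is typical of fields with even narrow class number. We shall use Dirichlet's theorem for ray classes in the following form. Given a finite set $T$ of places of a number field and non-zero local elements $z_v$ for $v\in T$, there is a global element close to $z_v$ at the finite places of $T$, with the sign of $z_v$ at the real places of $T$, whose divisor outside $T$ is a single prime. This prime can be taken of degree one and outside any given finite set.

\begin{proposition}\label{cubic}
Every number field $F$ has a cubic extension $K$ with $g^+(K/F)=|C_F|$.
\end{proposition}

\begin{proof}
Choose a totally negative prime element $b\in O_F$ that is close to $1$ at the primes over $2$ and close to $-1$ at the primes over $3$. The class of $bO_F$ in $C_F$ is trivial. Choose $z\in F(\sqrt b)$, with conjugate $\bar z$, as follows.
\begin{itemize}
\item At each $\pp\mid2$, where $F(\sqrt b)\otimes F_\pp=F_\pp^2$, it is close to $(\pi^2,1)$ if $\ord_\pp2$ is odd, and to $(\pi^6,1)$ otherwise.
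\item At each $\pp\mid3$ it is close to the unit $1+\pi+\sqrt b$.
\item Away from $6$ its divisor is a prime of degree one, lying over a prime $\qq$ of $F$.
\end{itemize}
The element $z\bar z$ is totally positive and generates $\qq$ times the square of an ideal. So $[\qq]=0$.

Let $t=z/\bar z+\bar z/z$ and $K=F[X]/(X^3-3X-t)$. At $\pp\mid3$ we have $\ord t=1$. The polynomial is then Eisenstein, so $K$ is a field. The local different is generated by $3$, so $\pp$ is not mixed by Proposition \ref{odd}. At $\pp\mid2$ we have $\ord t=-2$ or $-6$. Thus $\pp$ is totally ramified if $\ord_\pp2$ is odd and unramified otherwise, and it is not mixed by Proposition \ref{tame}. At a real place $|t|<2$, so the place splits completely.

Finally let $\pp\nmid6b\qq$. The polynomial is integral at $\pp$ and is not a cube modulo $\pp$. Its discriminant $-27(t^2-4)$ lies in $-3bF^{*2}$, and so has even valuation. Hence $\pp$ is unramified. Therefore $D_{K/F}=0$.
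\end{proof}

In odd rank, spinor genera and proper spinor genera are the same. So Theorem \ref{main} and Proposition \ref{cubic} give:

\begin{corollary}\label{iff}
If $F$ has odd narrow class number, then $g^+(K/F)=1$ for every extension of degree at least $3$. Otherwise $F$ has a cubic extension whose integral trace form has more than one spinor genus in its genus.
\end{corollary}

\begin{question}
Given $F$ and $n\ge3$, which values does $g^+(K/F)$ take on the extensions of degree $n$?
\end{question}

Recall that $E_n\subseteq C_F$ is generated by the primes with $\ord_\pp2=1$ if $n\equiv6\pmod8$, and is trivial otherwise.

\begin{theorem}\label{range}
Let $n\ge3$. A subgroup $D\subseteq C_F$ equals $D_{K/F}$ for some extension of degree $n$ if and only if $D\supseteq E_n$. In that case there are infinitely many such extensions in which all real places split completely. So the values of $g^+(K/F)$ in degree $n$ are exactly the divisors of $[C_F:E_n]$.
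\end{theorem}

\begin{example}
The field $F=\Q(\sqrt{-15})$ has class number $2$, and $2$ splits in $F$ into non-principal primes. So if $[K:F]\equiv6\pmod8$, the genus of $O_K$ has only one class. In every other degree $n\ge3$ there are infinitely many $K$ for which it has two proper classes.
\end{example}

\subsection{Pure algebras at dyadic primes}

We first explain the exceptional degrees.

\begin{proposition}\label{six}
Suppose that $e=1$ and $n\equiv2\pmod4$. If $A$ is pure, then $n\equiv2\pmod8$.
\end{proposition}

\begin{proof}
Let $M=O_A$. By (R1), $1$ is a root with $\ord Q(1)=1$, and purity shows that $Q$ takes no unit value. By (\ref{newton}) all traces are even, so $B(M,M)=2\oo$. By (R1) again, $Q$ takes no value of valuation $2$. The set $N=\{x\in M:Q(x)\in4\oo\}$ is a sublattice. As the residue field is perfect, we have
\[M=\oo\cdot1+N,\qquad 2M\subseteq N,\qquad Q(N)\subseteq8\oo,\qquad B(N,N)\subseteq4\oo.\]
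These properties survive an unramified extension of $k$, and the formation of $O_A$ commutes with such an extension. They imply that $\ord Q$ never equals $0$ or $2$, and that the $\pp$-modular Jordan component of $M$ has rank at most $2$. We use only these consequences from now on, so we may assume that all factors of $A$ are totally ramified.

Evaluating $Q$ at the idempotents, we see that the degree of each factor is divisible by $8$ or congruent to $2$ modulo $4$. At least one factor is of the second kind. Let $L$ be such a factor, of degree $2m$ with $m$ odd. Let $d$ be its different exponent and $\Pi$ a uniformizer, and put $y=\Pi^m$. The conjugates of the unit $y^2/2$ all have the same residue, and hence so do the square roots of these conjugates. Since $\binom{2m}{2}$ is odd, $s(y)/2$ is a unit. As $\ord Q(y)\ne2$, equation (\ref{newton}) gives $\tr(y)\notin4\oo$. Therefore $y\notin4O_L^\#$, that is, $d<3m$. Also $d\ge2m$, because all traces are even.

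By Lemma \ref{jordan}, the $\pp$-modular component of $O_L$ has rank $4m-d\ge m+1$. So there is only one such factor, and it has $m=1$. Hence $n\equiv2\pmod 8$.
\end{proof}

In all other cases pure algebras exist. For the global construction we need them in a special form. Call a monic separable polynomial over a local field \emph{good} if its derivative splits into linear factors. Call an algebra good if it is defined by a good polynomial. Algebras of degree at most $2$ are good, and so is $k(\pi^{1/m})$.

\begin{lemma}\label{product}
A product of good $k$-algebras is good.
\end{lemma}

\begin{proof}
Let $P_1,P_2$ be good, of degrees $n_1,n_2$. By Krasner's lemma a small perturbation does not change the algebras, so we may assume that $P_1'$ and $P_2'$ have simple roots. Put $P(X)=P_1(X)P_2(X-R)$ with $R\in k$. As $|R|\to\infty$, the polynomials
\[(-R)^{-n_2}P'(X),\qquad R^{-n_1}P'(X+R),\qquad R^{1-n_1-n_2}P'(RX)\]
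tend to $P_1'$, $P_2'$ and $(X^{n_1}(X-1)^{n_2})'$. The last of these has the simple root $n_1/(n_1+n_2)$. Simple roots in $k$ persist under small perturbations. So for large $|R|$ we obtain $(n_1-1)+(n_2-1)+1$ distinct roots of $P'$ in $k$.
\end{proof}

\begin{proposition}\label{exist}
Let $p=2$ and $n\ge3$, and exclude the case in which $e=1$ and $n\equiv6\pmod8$. Then there is a good pure $k$-algebra of degree $n$ whose discriminant has even valuation.
\end{proposition}

\begin{proof}
If $e$ is even, take $k^n$. If $e$ is odd, take $k(\pi^{1/n})$ for odd $n$, and $k\times k(\pi^{1/(n-1)})$ for $4\mid n$. These have the required properties by Proposition \ref{tame} and Lemma \ref{product}.

Now let $e$ be odd and $n\equiv2\pmod4$. The factors used below all have modular trace lattices of even rank, so the condition on the discriminant holds. Put $h=(e+1)/2$ and $L=k(\sqrt{-1})$. Then $\Pi=(1+\sqrt{-1})/\pi^{h-1}$ is a uniformizer of $L$, and its trace $t$ has valuation $h$. The lattice $O_L$ is $\pp^h$-modular, with
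\[Q(\xi+\eta\Pi)=2(\xi^2+t\xi\eta).\]

Suppose that $h$ is even, and take $A=L^{n/2}$. Every value of $Q$ on $O_A$ is twice a square modulo $2\pp^h$. So all values of $\ord Q$ below the odd number $e+h$ are odd, and $A$ is pure by (R2).

Suppose that $h$ is odd. We shall construct a good field $L'$, of degree $8$ if $e=1$ and of degree $4$ if $e\ge5$, such that $O_{L'}$ is $\pp^{h+1}$-modular and
\begin{equation}\label{block}
\text{for each }y\in O_{L'}\text{ there is }\lambda\in\pp\text{ with }Q(y)\equiv2\lambda^2\pmod{2\pp^{h+1}}.
\end{equation}
The classes of the elements $2\lambda^2$ form an additive group, so it suffices to check (\ref{block}) on a basis.

Given $L'$, let $A$ be the product of $L$ with $(n-2)/[L':k]$ copies of $L'$. Modulo $2\pp^{h+1}$, a value of $Q$ on $O_A$ has the form $2(\xi^2+t\xi\eta+\lambda^2)$ with $\lambda\in\pp$. If $\xi$ is a unit, its valuation is $e$. Otherwise it is congruent to $2(\xi+\lambda)^2$. So all values of $\ord Q$ below the odd number $e+h+1$ are odd, and $A$ is pure by (R2).

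We define $L'$ by an Eisenstein polynomial $P$ with root $\rho$, and write $p_j=\tr(\rho^j)$.
\begin{itemize}
\item If $e=1$, let
\[P=(X^2-1)^4+4\left(\tfrac17X^7-\tfrac35X^5+X^3-X\right)+1.\]
Then $P'=4(2X+1)(X^2-1)^3$. So $P$ is good, and the different is generated by $4$. Expand $P'/P=\sum_{j\ge0}p_jX^{-j-1}$. Modulo $2$ we have $P'/(4P)\equiv(X^2-1)^3X^{-8}$, which involves only even powers of $X$. Hence $p_j\in8\oo$ for all even $j$, and (\ref{block}) holds with $\lambda=0$.

\item If $e\ge5$, let $P=X^4+b_1X^3+b_2X^2+b_3X+b_4$ with
\[b_1=\pi^{h+1},\qquad b_2=\tfrac12b_1^2-\pi^2,\qquad b_3=-4-3b_1-2b_2.\]
Then $\ord b_2=2$ and $\ord b_3=h+1=(e+3)/2$. By Newton's identities,
\[p_6=6(b_2-b_1^2)b_4+\bigl(3b_3^2-2b_2^3-12b_1b_2b_3+9b_1^2b_2^2+6b_1^3b_3-6b_1^4b_2+b_1^6\bigr).\]
The coefficient of $b_4$ has valuation $e+2$. The last bracket has valuation $e+3$, that of its first term. We choose $b_4$ so that $p_6=0$. Then $\ord b_4=1$, so $P$ is Eisenstein, and $P'(\rho)$ generates $\pp^{h+1}O_{L'}$. We also have
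\[p_0=4,\qquad p_2=2\pi^2,\qquad p_4=b_1^4-4b_1^2b_2+4b_1b_3+2b_2^2-4b_4\equiv2b_2^2\pmod4.\]
Since $4\in2\pp^{h+1}$, this gives (\ref{block}). Finally, $P'=4X^3+3b_1X^2+2b_2X+b_3$ vanishes at $1$. Its Newton polygon has a side of length one, which gives a root in $k$ of negative valuation. So $P'$ splits over $k$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{octics}
The octic extension $L'$ of $\Q_2$ above is pure, since all its primitive roots have $\ord Q=3$. The extension generated by a root $\rho$ of $X^8+2X^6+4X+2$ is also totally ramified with different $(4)$. It is mixed, because $Q(1)=8$ and $Q(\rho)=-4$.
\end{remark}

\subsection{Proof of Theorem \ref{range}}

We have to prescribe finitely many completions of $K$ while keeping the classes of all other ramified primes in $D$. Polynomials with rational critical points are suited to this, because their discriminants are products of linear functions of the constant term. This device appears in Kedlaya \cite{Ke}. The Green--Tao--Ziegler theorem was used to control the bad primes of a specialization in \cite{HSW}, \cite{BS} and \cite{KK}. We need its extension to number fields, which is \cite[Theorem 1.1]{Kai} in the form with sign conditions described after that statement.

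\begin{theorem}[Kai]\label{kai}
Let $\psi_0,\dots,\psi_r\in O_F[x,y]$ be polynomials of degree one whose linear parts are pairwise linearly independent. Suppose that for every prime $\pp$ there is a point of $O_F^2$ at which no $\psi_j$ lies in $\pp$. Suppose also that for every real place $v$ there is a point of $F_v^2$ at which all the linear parts are positive. Then there is a point of $O_F^2$ at which all the $\psi_j$ are totally positive prime elements.
\end{theorem}

The next lemma will be used to remove the obstructions that come from (\ref{recip}).

\begin{lemma}\label{flip}
Let $p>n\ge3$. There is a good $P\in k[X]$ of degree $n$ which defines an unramified algebra and whose value has odd valuation at exactly two of the $n-1$ roots of $P'$.
\end{lemma}

\begin{proof}
Define $P$ by $P(0)=0$ and $P'=n(X^2-\pi^2)(X-1)^{n-3}$. Modulo $\pp$ we have
\[P(1)\equiv\pm\frac{2}{(n-1)(n-2)},\qquad\pi^{-3}P(\pi Y)\equiv\pm\frac n3\,(Y^3-3Y).\]
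So $P(1)$ is a unit and $\ord P(\pm\pi)=3$. The only multiple root of $P$ modulo $\pp$ is the triple root $0$, and $Y^3-3Y$ is separable modulo $\pp$. By Hensel's lemma, all roots of $P$ lie in an unramified extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Proposition \ref{six} shows that $D_{K/F}\supseteq E_n$ for every $K$ of degree $n$. Conversely, let $D\supseteq E_n$.

\smallskip\noindent\emph{Step 1: local algebras.}
In each class of $D$ choose a prime that does not divide $n!$. Let $T$ consist of these primes, the primes dividing $n!$, and the infinite places. At the chosen primes let $A_v=F_v(\pi^{1/n})$, which is mixed by Proposition \ref{odd}. At a dyadic prime let $A_v$ be given by Proposition \ref{exist} whenever that proposition applies. At all other $v\in T$ let $A_v=F_v^n$. The dyadic primes not covered by Proposition \ref{exist} have their classes in $E_n$. So the classes of the mixed places of this collection generate $D$.

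Let $P_v$ be a good polynomial defining $A_v$; at a real place, Rolle's theorem shows that any defining polynomial is good. Let $\beta_{v,1},\dots,\beta_{v,n-1}$ be the roots of $P_v'$, and put
\[\delta_i=\sum_{v\in T}[P_v(\beta_{v,i})]_v\in C_F.\]
By construction $[\disc P_v]_v\in D$ for all $v\in T$. Moreover
\begin{equation}\label{disc}
\disc P_v=(-1)^{n(n-1)/2}n^n\prod_iP_v(\beta_{v,i}),
\end{equation}
and the constant in front is a unit outside $T$. So (\ref{recip}) gives $\delta_1+\dots+\delta_{n-1}\in D$.

\smallskip\noindent\emph{Step 2: correction of the classes.}
For each $i\le n-2$, add to $T$ a new prime $v$ of class $\delta_i$. At this prime take the polynomial $P_v$ of Lemma \ref{flip} and its algebra $A_v$, and give the two exceptional critical points the indices $i$ and $n-1$. The new algebras are pure. The first $n-2$ sums $\delta_i$ become $0$, and the last becomes the former total. So we may assume that every $\delta_i$ lies in $D$.

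\smallskip\noindent\emph{Step 3: a global family.}
Choose a prime $\qq\notin T$ of trivial class. By strong approximation there are $\beta_i\in F$, integral outside $T\cup\{\qq\}$, that are close to $\beta_{v,i}$ for all $v\in T$. Define $P\in F[X]$ by $P(0)=0$ and $P'=n\prod(X-\beta_i)$. Put $c_i=P(\beta_i)$ and $t_v=P_v(0)$. If the approximation is close enough, then $P+t_v$ defines $A_v$, and $t_v+c_i$ lies in the square class of $P_v(\beta_{v,i})$.

Now add $\qq$ to $T$, and choose any $t_\qq\in F_\qq$ different from all the $-c_i$. No algebra is prescribed at $\qq$. Then $P$ and the $c_i$ are integral outside $T$, and
\begin{equation}\label{inD}
\sum_{v\in T}[t_v+c_i]_v\in D\quad\text{for all }i.
\end{equation}
Renumber so that $c_1,\dots,c_r$ are the distinct values among the $c_i$.

\smallskip\noindent\emph{Step 4: specialization.}
By Dirichlet's theorem, for $1\le j\le r$ there is $\alpha_j\in F^*$ that has the valuation of $t_v+c_j$ at each finite $v\in T$, has its sign at each real $v$, and whose divisor outside $T$ is a prime $\sss_j$. We choose the $\sss_j$ distinct and prime to the differences of $c_1,\dots,c_r$. By (\ref{recip}) and (\ref{inD}), $[\sss_j]\in D$.

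Choose $\lambda_0\in F$, integral outside $T$ and close to $t_v$ at each finite $v\in T$, with $\ord_{\sss_j}(\lambda_0+c_j)=1$ for all $j$. Let $m$ generate a large power of the product of the $\sss_j$ and the primes of $T$. Put
\[\lambda=\lambda_0+mx,\qquad\psi_0=\mu=1+my,\qquad\psi_j=\frac{\lambda+c_j\mu}{\alpha_j}\quad(1\le j\le r).\]
The $\psi_j$ lie in $O_F[x,y]$, and their linear parts are pairwise independent. At a prime dividing $m$, all their values are units. Any other prime has more than $n$ residue classes, so the $\psi_j$ are all units there for $y=0$ and a suitable $x$. At a real place $v$, the linear parts are all positive when $(mx,my)=(t_v,1)$. By Theorem \ref{kai} we can choose $x,y\in O_F$ so that all the $\psi_j$ are totally positive prime elements. The primes that they generate have trivial class in $C_F$.

Let $K=F[X]/(P+\lambda/\mu)$. At each finite $v\in T$ other than $\qq$, the element $\lambda/\mu$ is close to $t_v$, so $K\otimes F_v\cong A_v$. In particular $K$ is a field, totally ramified at the primes chosen in Step 1. At a real place $v$, the polynomials $P+\lambda/\mu$ and $P+t_v$ have the same critical points, and their critical values have the same signs. So both have $n$ real roots.

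By the formula (\ref{disc}), applied to $P+\lambda/\mu$, a prime outside $T$ that ramifies in $K$ is one of the $\sss_j$ or is generated by one of the $\psi_j$. All of these have their classes in $D$. The remaining primes outside $T$ are odd and unramified, so they are not mixed. Hence $D_{K/F}=D$.

The primes chosen in Step 1 can be taken of arbitrarily large norm, so we obtain infinitely many fields $K$. The statement about $g^+(K/F)$ follows from Theorem \ref{main}.
\end{proof}

\end{document}
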